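# The real Hurwitz problem: an exact formula in genus zero and sharp asymptotics in every genus

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the generating function for the number of real rational functions with prescribed simple critical values, any number of which may be real. In every fixed genus we then determine the large-degree asymptotics of real Hurwitz numbers, including the constant factor, whenever a positive proportion of the critical values is real. We also find the limiting distribution of the topological type of the covering real curve.

## 1. Introduction

A *real cover* is a triple $(C,\iota,f)$, where $C$ is a compact connected Riemann surface, $\iota$ is an antiholomorphic involution with at least one fixed point, and $f:C\to\mathbb{CP}^1$ is holomorphic and nonconstant with $f\circ\iota=\bar f$.

Fix $2m$ real points and $s$ pairs of complex conjugate points. Let $H_g(m,s)$ be the number of real covers of genus $g$ simply branched exactly over these points, each counted with weight $1/|\mathrm{Aut}|$. The degree is $n=m+s+1-g$, and all weights are $1$ when $n\ge3$. Put
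$$\mathcal H_g(t,v)=\sum_{m,s\ge0}H_g(m,s)\frac{t^m}{(2m)!}\frac{v^s}{s!}.$$

### Previous results

Over $\mathbb C$ the count in genus zero is Hurwitz's number $n^{n-3}(2n-2)!/n!$. In genus $g$ it is asymptotic to a constant times $(2n+2g-2)!\,e^nn^{(5g-7)/2}$; see [DYZ]. Arnold [A] showed that real polynomials with prescribed real critical values are counted by the coefficients of $\sec+\tan$.

Shapiro and Vainshtein [SV] studied the corresponding number $\sharp_n^{\mathbb R}=H_0(n-1,0)$ of rational functions. They wrote it as a sum over plane trees, evaluated the terms for caterpillars, and obtained $2,20,406$ for $n=3,4,5$. They also suggested that the real solutions form an exponentially small fraction of the complex ones.

Later work gave topological classifications [NSV, CNS], tropical descriptions [GMR, R], and cut-and-join equations [N, KLN]. The equation of [KLN] gives the next value, $14652$. Signed counts of polynomials and of rational functions with one finite pole are studied in [IZ, ER].

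The known asymptotic results are logarithmic. Rau [R] proved that real and complex Hurwitz numbers have asymptotically equal logarithms when all critical values are real; see [D, DLLY] for extensions. This determines $H_g(m,0)$ up to a factor $e^{o(n\log n)}$. To my knowledge, neither a closed formula nor the exponential growth rate was known, even for $\sharp_n^{\mathbb R}$.

### New results

Define power series $a=1+2v^2+\cdots$, $\epsilon$ and $w_\mu$ in $v$ by
$$a=e^{2v^2a^2},\qquad \epsilon=2va,\qquad w_\mu=\frac{2a}{\mu}J_\mu'(\mu\epsilon)\quad(\mu\ge1),$$
where $J_\mu$ is the Bessel function. Since $\epsilon^2e^{-\epsilon^2}=4v^2$, they converge for $|v|<v_*:=1/(2\sqrt e)$, and $\epsilon$ increases from $0$ to $1$ on $[0,v_*)$. Put
$$V(z)=2\sum_{\mu\ge1}w_\mu\cosh\mu z .$$
Equivalently, $V(i\theta)=a(2\cos\psi+\epsilon)$, where $\psi$ solves Kepler's equation $\theta=\psi-\epsilon\sin\psi$. The series for $V$ converges when
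$$|\operatorname{Re}z|<\gamma_*(v):=\operatorname{arcosh}(1/\epsilon)-\sqrt{1-\epsilon^2},$$
with $\gamma_*(0)=\infty$. Finally let
$$K=\frac{V(\gamma)-V(i\theta)}{\gamma^2+\theta^2},\qquad \Phi(\gamma,t,v)=\frac1{2\pi}\int_{\mathbb R}\log(1+tK)\,d\theta .$$
The case of only real critical values is $v=0$, where simply $V(z)=2\cosh z$.

**Theorem 1 (exact formula).** Let $\gamma(t,v)$ be the unique analytic solution of $\gamma=\Phi(\gamma,t,v)$ with $\gamma(0,v)=0$. Then $\mathcal H_0(0,v)=\sum_\mu w_\mu/\mu$, and
$$2t^2\,\partial_t\mathcal H_0=\frac23\gamma^3+\frac1{2\pi}\int_{\mathbb R}(\gamma^2+\theta^2)\bigl(tK-\log(1+tK)\bigr)\,d\theta. \tag{1}$$

For $v=0$ one finds $\gamma=t-\frac13t^2+\frac7{20}t^3+\cdots$, and (1) reproduces $2,20,406,14652$. The first values of $H_0(m,n-1-m)$ are as follows.

| real critical values | 0 | 2 | 4 | 6 | 8 |
|---|---|---|---|---|---|
| $n=3$ | 2 | 2 | 2 | | |
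| $n=4$ | 8 | 12 | 16 | 20 | |
| $n=5$ | 86 | 90 | 150 | 250 | 406 |

We shall prove that for $0\le v<v_*$ the system
$$\Phi=\gamma,\qquad \Phi_\gamma=1 \tag{2}$$
has a unique solution $(t_c(v),\gamma_c(v))$ with $t>0$ and $0<\gamma<\gamma_*$. Evaluating at this solution, put
$$A(v)=\bigl(2\gamma+tV'(\gamma)\bigr)\,\Phi_t\sqrt{2t\Phi_t/\Phi_{\gamma\gamma}},\qquad \rho(v)=-\frac{v\,t_c'(v)}{t_c(v)} .$$
We shall also prove that $\rho$ is a bijection $[0,v_*)\to[0,\infty)$ with $\rho'>0$.

For $g\ge2$ let $c_g=\sum1/|\mathrm{Aut}\,\Theta|$, summed over connected cubic multigraphs $\Theta$ with first Betti number $g$. Thus $c_2=5/24$ and $c_3=5/16$. Set
$$\alpha_0=\frac1{4\sqrt\pi},\qquad \alpha_1=\frac14,\qquad \alpha_g=\frac{c_g}{\Gamma(3(g-1)/2)}\quad(g\ge2).$$

**Theorem 2 (sharp asymptotics).** Fix $g\ge0$. Let $m\to\infty$ with $s/m$ bounded, and define $v$ by $\rho(v)=s/m$. Then
$$H_g(m,s)\sim \alpha_g\,A(v)^{1-g}\,m^{(3g-5)/2}\,\frac{(2m)!}{t_c(v)^m}\,\Bigl(\frac{s}{ev}\Bigr)^{s}\sqrt{\frac{\rho(v)}{v\rho'(v)}} .$$
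For $s=0$ the last two factors are read as $1$.

Numerically, $t_c(0)\approx1.61375$ and $A(0)\approx30.2$; these decimals are not used in the proofs. In particular,
$$\sharp_n^{\mathbb R}\sim\frac{A(0)}{4\sqrt\pi}\,(2n-2)!\;n^{-5/2}\,t_c(0)^{1-n}.$$
When all critical values are real, the fraction of genus $g$ covers that are real is therefore asymptotic to a constant times $n^{1-g}(e\,t_c(0))^{-n}$, where $1/(e\,t_c(0))\approx0.228$. We prove below that $t_c(0)>1$, so this confirms the suggestion of [SV] in every genus.

If $s/m\to\rho$, the ratio of the logarithms of the real and complex counts tends to $(2+\rho)/(2+2\rho)$. Thus logarithmic equivalence fails for every $\rho>0$.

The topological type of $(C,\iota)$ is that of the bordered surface $C/\iota$. For $g\ge2$ define a random surface $\Sigma_g$ as follows. Choose $\Theta$ as above with probability $1/(c_g|\mathrm{Aut}\,\Theta|)$. Thicken it by choosing, uniformly and independently, a cyclic order at each vertex and a half-twist or none on each edge. Let $\Sigma_1$ be an annulus or a Möbius band with equal probability.

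**Theorem 3 (topological type).** For $g\ge1$, in the regime of Theorem 2, the quotient $C/\iota$ of a uniformly random real cover converges in distribution to $\Sigma_g$.

For example, the real locus separates $C$ with limiting probability $2^{-g}$. In genus $2$ it has one, two or three components with limiting probabilities $7/20$, $9/20$ and $1/5$.

### Method

We encode real covers by involutions, as in [GMR], and cut them along preimages of the real line, as in [SV, NSV]. Integrating over the positions of the real critical values replaces labelings by volumes, a familiar device for linear and cyclic orders [AJR].

The key step is that the resulting nonlinear integral equation is solved by a Wiener–Hopf factorization. Similar identities occur for Lévy processes [V]. Higher genus uses Wright's reduction of graphs to their kernels [W] and singularity analysis [FS].

## 2. Cells and chords

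Identify $\mathbb{RP}^1$ with $\mathbb T=\mathbb R/\mathbb Z$, and let $\mathbb D$ be the closed upper hemisphere. Given a real cover, cut $C$ along $f^{-1}(\mathbb T)$ and keep the part $X$ over $\mathbb D$. This is a possibly disconnected cover of $\mathbb D$, simply branched over $s$ interior points. Its boundary circles cover $\mathbb T$, so they are oriented and have integer lengths.

Over a noncritical $x\in\mathbb T$, the fibre of $\partial X$ is $f^{-1}(x)$. On it $\iota$ induces an involution $\sigma_x$, locally constant in $x$. Conversely, $(X,\sigma)$ determines the cover: glue $X$ to its mirror image by $p\sim\overline{\sigma p}$ and pull back the complex structure. We have $C/\iota=X/\sigma$.

The monodromy around a real point $x$ is $\sigma_{x-}\sigma_{x+}$. If this product is a transposition, it commutes with both factors. So $x$ is a simple critical value exactly when one 2-cycle of $\sigma$ appears or disappears at $x$. Hence $\sigma$ consists of the following disjoint gluings:

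* pairs of boundary circles of equal length;
* boundary circles glued to themselves by a half-turn;
* $m$ pairs of boundary arcs, whose ends lie over the $2m$ real critical values.

Call a glued pair of arcs a *chord*. It lies over an element $\omega\in\Omega=\mathbb T\times(0,\infty)$, which records its starting point and its length $|\omega|$.

Perform only the gluings of the first two kinds, and call the resulting components *cells*. A cell has nonempty boundary. Its *genus* is $h=1-\chi$, which is zero exactly for discs. A real cover is thus a connected multigraph of cells joined by chords. By Euler characteristic, $g$ is the sum of the genera of the cells plus the first Betti number of this graph.

This description shows that $H_g(m,s)$ does not depend on the positions of the critical values. The space of $2m$-element subsets of $\mathbb T$ has volume $1/(2m)!$. Therefore $\mathcal H_g$ is the total weight of these structures under the following rules: each chord has weight $t\,d\omega$, a piece with $s$ interior branch points has weight $v^s/s!$, and we divide by automorphisms. The weights multiply under gluing, because the $s$ branch points are distributed among the pieces.

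## 3. Counting cells

Call the components of $X$ *faces*. Let $\mathcal G_h(\tau;p)$ count connected simply branched covers of $\mathbb D$ with $h$ handles. A cover with $s$ branch points and boundary lengths $\nu_i$ has weight $\tau^s\prod p_{\nu_i}/(s!\,|\mathrm{Aut}|)$. These are the classical single Hurwitz series.

**Lemma 4.** The total weight of disc cells of boundary length $\mu$, with a marked boundary point over a given point of $\mathbb T$, is $w_\mu(v)$.

*Proof.* Put $Q_\mu=\mu\,\partial\mathcal G_0/\partial p_\mu$. The face containing the boundary of a disc cell is planar, and each of its other circles bounds a smaller disc cell. So the required weights satisfy
$$w=Q(v;w). \tag{3}$$
Since $Q_\mu(0;p)=\delta_{\mu1}$, this system has a unique solution in formal power series.

The genus zero cut-and-join equation [GJ] is $\partial_\tau\mathcal G_0=\mathsf h(p,Q)$, where
$$\mathsf h(p,q)=\tfrac12\sum_{i,j\ge1}(p_ip_jq_{i+j}+p_{i+j}q_iq_j).$$
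We use its characteristics. Suppose
$$\dot p_\mu=-\mu\,\partial_{q_\mu}\mathsf h,\qquad \dot q_\mu=\mu\,\partial_{p_\mu}\mathsf h,\qquad q_\mu(0)=\delta_{\mu1}.$$
Differentiating the cut-and-join equation in $p_\mu$ shows that $q-Q(\tau;p)$ satisfies a homogeneous linear differential equation with zero initial value. Hence $q=Q(\tau;p)$.

With $Y=\sum_\mu(q_\mu\xi^\mu+p_\mu\xi^{-\mu})$ we have $\mathsf h=\frac16[\xi^0]Y^3$, and the characteristic equations become $\partial_\tau Y=Y\,\xi\partial_\xi Y$. Define $Y\in\mathbb Q[\xi^{\pm1}][[v,\tau]]$ by
$$Y=a(\zeta+\zeta^{-1})+2va^2,\qquad \xi=\zeta\exp\bigl(-va(\zeta-\zeta^{-1})+(v-\tau)Y\bigr).$$
It satisfies the three required conditions:

* For fixed $\zeta$, the value $Y$ is constant and $\partial_\tau\log\xi=-Y$. This gives the differential equation.
* Its constant term is $\operatorname{Res}Y\,d\xi/\xi=2va^2-2va^2=0$.
* At $\tau=0$ we have $\xi=a\zeta e^{2va/\zeta}$, so $q_\mu(0)=\delta_{\mu1}$.

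At $\tau=v$, the symmetry $\zeta\mapsto1/\zeta$ gives $p=q$. Thus $q(v)$ solves (3). Finally, the generating function of the Bessel functions gives
$$q_\mu(v)=\frac1\mu\operatorname{Res}\xi^{-\mu}dY=\frac a\mu[\zeta^0]\,(\zeta-\zeta^{-1})\zeta^{-\mu}e^{\mu\epsilon(\zeta-1/\zeta)/2}=\frac{2a}\mu J_\mu'(\mu\epsilon).\qquad\square$$

In particular $w_\mu$ has nonnegative coefficients, $w_1=1+O(v^2)$ and $w_2=v+O(v^3)$. Also $\mathcal H_0(0,v)=\sum w_\mu/\mu$. Taking $\zeta=e^{i\psi}$ gives the Kepler form of $V$.

For $0<v<v_*$, Debye's asymptotic formula for $J_\mu'(\mu\epsilon)$ [DLMF, §10.19(ii)] gives
$$w_\mu\sim C(v)\,\mu^{-3/2}e^{-\mu\gamma_*},\qquad C(v)>0. \tag{4}$$
Hence $V'(\gamma)\to\infty$ as $\gamma\uparrow\gamma_*$. This also holds for $v=0$.

The next lemma is needed only for positive genus.

**Lemma 5.** Fix $h\ge0$, $0\le v<v_*$ and $0<\beta<\gamma_*(v)$. Multiply the weight of each cell of genus $h$ by $e^{\beta L}$, where $L$ is its boundary length. The resulting total weight is finite.

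*Proof.* By monotonicity we may assume $v>0$. With $d=\sum\nu_i$, the ELSV formula [ELSV] states that
$$\frac{\partial^l\mathcal G_j}{\partial p_{\nu_1}\cdots\partial p_{\nu_l}}(v;0)=v^{d+l+2j-2}\,I_j(\nu)\prod_i\frac{\nu_i^{\nu_i}}{\nu_i!},\qquad I_j(\nu)=\int_{\overline{\mathcal M}_{j,l}}\frac{1-\lambda_1+\dots\pm\lambda_j}{\prod(1-\nu_i\psi_i)},$$
where $I_0(\nu)=d^{l-3}$ for all $l\ge1$.

We claim $I_j(\nu)\le C_jd^{l-3+3j}$, uniformly in $l$. For $j\ge1$ it suffices to show
$$\Bigl|\int\lambda_k\prod\psi_i^{a_i}\Bigr|\le C_j'\,\frac{(\sum a_i)!}{\prod a_i!}.$$
Induct on $l$. If $l\ge2$ and some $a_i=0$, use the string equation and Pascal's rule. If $l\ge2$ and some $a_i=1$, use the dilaton equation, whose factor $2j-3+l$ is at most $\sum a_i=3j-3+l-k$. Only finitely many cases remain, which proves the claim.

Let $Z_j(\mu_1,\dots,\mu_k)=\partial_{p_{\mu_1}}\cdots\partial_{p_{\mu_k}}\mathcal G_j(v;w)$. This is the weight of a face with $k$ distinguished circles and disc cells attached to all the others.

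Put $\mu=\sum\mu_i$ and take $v<v'<v_*$. Compare the expansion of $Z_j$ in the $w_\nu$, term by term, with that of $Z_0(\mu)$ at $v'$, which equals $w_\mu(v')/\mu$. Since $\prod\mu_i^{\mu_i}/\mu_i!\le\mu^\mu/\mu!$, the ratio of corresponding terms is at most $Cd^{k-1+3j}(v/v')^{d-1}$, which is bounded. By (4) and the continuity of $\gamma_*$,
$$Z_j(\mu_1,\dots,\mu_k)\le Ce^{-\beta'\sum\mu_i}\qquad\text{for every }\beta'<\gamma_*(v). \tag{5}$$

So $M=(\sqrt{\mu\nu}\,Z_0(\mu,\nu))$ is a symmetric Hilbert–Schmidt matrix with positive entries. Put $y_\mu=w_\mu'(v)/\sqrt\mu$; by (4) at $v'$, this vector lies in $\ell^2$. Differentiating (3) shows that $y-My$ is nonnegative and nonzero. Pairing with the Perron eigenvector of $M$ gives $\|M\|<1$.

Now consider a cell of genus $h$. Call a circle of a face *special* if it is unglued or glued to itself. Suppose there are $r\ge1$ special circles, the graph of faces has first Betti number $b_1$, and the faces have $j$ handles in total. Then $h=2b_1+2j+r-1$.

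Repeatedly remove planar faces with no special circle and one remaining gluing. The removed parts are disc cells. Then suppress chains of planar faces with no special circle and two remaining gluings. For given $h$, only finitely many graphs can result.

Their vertices have weights $Z_j$. An edge between circles of lengths $\mu,\nu$ has weight $\sqrt{\mu\nu}\,\bigl((1-M)^{-1}\bigr)_{\mu\nu}=O(\sqrt{\mu\nu})$. By (5) with $\beta'>\beta$, the sum over all lengths converges. $\square$

## 4. Proof of Theorem 1

### The integral equation

In genus zero the cells are discs and form a tree. Let $F(x)$ be the weight of a chord of length $x$ with given starting point, together with a tree of disc cells attached on one side. Let $G(y)$ be the weight of all ways to hang such trees on disjoint arcs of an interval of length $y$. Decomposing at the last arc, and using Lemma 4, gives
$$G(y)=1+\int_0^y(F*G)(u)\,du,\qquad F(x)=t\sum_{\mu>x}w_\mu\,G(\mu-x), \tag{6}$$
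where $*$ is convolution on $[0,\infty)$. Marking a chord and one of its sides gives
$$P:=2t^2\partial_t\mathcal H_0=\int_0^\infty F(x)^2dx. \tag{7}$$

The first equation in (6) defines $G$ in terms of $F$. Write the second as $F=tN(F)$. For $0<\beta<\gamma_*(|v|)$ let
$$U_\beta=\Bigl\{F\in L^2(0,\infty):\int_0^\infty|F(x)|e^{-\beta x}dx<\beta\Bigr\}.$$
This set is open. For $F\in U_\beta$, iteration gives
$$|G(y)|\le e^{\beta y},\qquad |N(F)(x)|\le e^{-\beta x}\sum_\mu|w_\mu|e^{\beta\mu}. \tag{8}$$
Thus $N:U_\beta\to L^2$ is bounded and analytic, also in $v$.

Fix $v\in[0,v_*)$. For small $t>0$, (8) shows that the iterates of $tN$ starting at $0$ increase to a limit in $U_\beta$. This limit is the sum of the series $F$. Define $t_c$ to be the supremum of those $t$ for which $F\in U_\beta$ for some $\beta<\gamma_*$. Section 5 identifies this number with the one given by (2).

### The factorization

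Let $0<t<t_c$, and put
$$\hat F(z)=\int_0^\infty F(x)e^{-zx}dx,\qquad E(z)=z-\hat F(z).$$
The function $E$ has a unique positive zero $\gamma$, which is simple, increases with $t$, and satisfies $\gamma<\gamma_*$. We have $F\in U_\beta$ for all $\beta\in(\gamma,\gamma_*)$. By (8), $E$ is analytic for $\operatorname{Re}z>-\gamma_*$.

By (6), $F$ jumps by $-tw_\mu$ at each positive integer $\mu$, and elsewhere
$$F'(x)=-t\sum_{\mu>x}w_\mu\int_0^{\mu-x}F(y)G(\mu-x-y)\,dy=-\int_0^\infty F(y)F(x+y)\,dy. \tag{9}$$
Therefore, for $|\operatorname{Re}z|<\gamma_*$, integration by parts gives
$$\hat F(z)\hat F(-z)=-\int_0^\infty F'(x)(e^{zx}+e^{-zx})\,dx=z\hat F(-z)-z\hat F(z)+2F(0)-tV(z).$$
Equivalently, $E(z)E(-z)=2F(0)-z^2-tV(z)$. Taking $z=\gamma$ and then $z=i\theta$, we obtain
$$2F(0)=\gamma^2+tV(\gamma),\qquad |E(i\theta)|^2=(\gamma^2+\theta^2)(1+tK)>0. \tag{10}$$

The zeros of $E$ in the closed right half-plane satisfy $|z|\le\int F$, and by (10) they avoid the imaginary axis. Their number is therefore independent of $t\in(0,t_c)$. For small $t$ we have $|\hat F'|\le\int xF<1$ on this half-plane, so the number is one.

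It follows that $\ell(z)=\log\bigl(E(z)/(z-\gamma)\bigr)$ is analytic on the closed right half-plane and tends to $0$ at infinity. Moreover $2\operatorname{Re}\ell(i\theta)=\log(1+tK)$. Poisson's formula gives
$$\ell(z)=\frac1{2\pi}\int_{\mathbb R}\frac{z}{z^2+\theta^2}\log(1+tK)\,d\theta\qquad(z>0).$$
By (7) and (9), $F'(0+)=-P$. So $\hat F(z)=F(0)/z-P/z^2+o(z^{-2})$ as $z\to+\infty$, and (10) yields
$$\ell(z)=\frac\gamma z-\frac{tV(\gamma)}{2z^2}+\frac{\gamma^3/3+P}{z^3}+o(z^{-3}).$$
Comparing the terms of order $1/z$ proves $\gamma=\Phi(\gamma,t,v)$.

To find $P$, put $k(x)=\gamma^{-1}\sum_{\mu>x}w_\mu\sinh\gamma(\mu-x)$. Direct integration gives
$$K=2\int_0^\infty k(x)\cos\theta x\,dx,\qquad \hat k(z)=\frac{k(0)}z-\frac{V(\gamma)}{2z^2}+\frac{\gamma^2k(0)}{z^3}+o(z^{-3}). \tag{11}$$
Let $D=tK-\log(1+tK)$, so that $D=O(\theta^{-4})$. Apply Poisson's formula to $t\hat k-\ell$ and compare the terms in $z^{-1}$ and $z^{-3}$:
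$$\frac1{2\pi}\int D\,d\theta=tk(0)-\gamma,\qquad \frac1{2\pi}\int\theta^2D\,d\theta=P+\frac{\gamma^3}3-t\gamma^2k(0).$$
Adding $\gamma^2$ times the first identity to the second proves (1) for $0<t<t_c$.

By its definition and (11), $K$ is analytic in $(\gamma,v)$ near $0$ and is uniformly $O((1+\theta^2)^{-1})$. So $\Phi$ is analytic near the origin, and it vanishes at $t=0$. Our zero $\gamma$ tends to $0$ with $t$, so it is the solution given by the implicit function theorem. This proves Theorem 1. $\square$

## 5. The dominant singularity

Let $W_{h,d}(\omega_1,\dots,\omega_d)$ be the weight of cells of genus $h$ with $d$ disjoint labeled boundary arcs over $\omega_1,\dots,\omega_d\in\Omega$, and with trees hung on the rest of the boundary.

A gap of length $y$ between labeled arcs contributes $G(y)$. A circle of length $\mu$ without labeled arcs contributes $G(\mu)+\int_0^\mu xF(x)G(\mu-x)\,dx$, which has modulus at most $(1+\beta\mu)e^{\beta\mu}$ when $F\in U_\beta$. There are at most $L^d$ choices of arcs. By Lemma 5, $W_{h,d}$ is analytic in $F\in U_\beta$ and $v$, and
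$$|W_{h,d}(\omega_1,\dots,\omega_d)|\le C\prod_ie^{-\beta|\omega_i|}. \tag{12}$$

Regard functions of the length as rotation-invariant functions on $\Omega$, and write $\langle f_1,f_2\rangle=\int_\Omega f_1f_2$. Then $N(F)=W_{0,1}$, and differentiation in $F$ marks one more arc. Let $T$ be the Hilbert–Schmidt operator on $L^2(\Omega)$ with symmetric kernel $tW_{0,2}$. Its restriction to invariant functions is $tN'(F)$.

For $t,v>0$ the kernel is strictly positive. For $v=0$ it is supported on arcs of length less than $1$, and the kernel of $T^3$ is strictly positive there, as one sees by using two short intermediate arcs. In either case the Perron–Frobenius–Jentzsch theorem applies. It shows that $\|T\|$ is a simple eigenvalue and that $-\|T\|$ is not an eigenvalue. The eigenfunction is positive on the arcs just described, and it is rotation-invariant by simplicity.

Write $\delta=\sqrt{1-t/t_c(v)}$.

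**Proposition 6.** Fix $v_0\in[0,v_*)$.

1. The function $t_c$ extends analytically near $v_0$, with $t_c'(v_0)<0$. There is $r>t_c(v_0)$ such that, for complex $v$ near $v_0$, the series $F$ continues analytically, within some $U_\beta$, to the disc $|t|<r$ slit along $t_c(v)[1,\infty)$. The operators $1\pm T$ are invertible there.

2. Near $\delta=0$, the function $F$ is analytic in $(\delta,v)$ and $1+T$ is invertible. The only spectrum of $T$ near $1$ is a simple eigenvalue $\lambda$, and $(1-\lambda)/\delta$ is analytic and nonzero. At $v=v_0$,
$$F=F_c-B\phi\,\delta+O(\delta^2),\qquad \lambda=1-\kappa B\delta+O(\delta^2).$$
Here $\phi$ is the unit Perron eigenfunction at $t_c$, $\kappa=t_c\int W_{0,3}\,\phi^{\otimes3}>0$, and $B>0$ satisfies $\kappa B^2=2\langle\phi,F_c\rangle$.

3. If $|v|=v_0$ and $v\ne v_0$, then $F$ is analytic and $1\pm T$ are invertible in a neighbourhood of $\{|t|\le t_c(v_0)\}\times\{v\}$.

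4. At $v=v_0$, the numbers $t_c$ and $\gamma_c=\lim_{t\uparrow t_c}\gamma$ form the unique solution of (2), and $\kappa B^3=t_cA$.

*Proof.* Steps 2–4 adapt the Drmota–Lalley–Woods argument [FS, §VII.6]. We take $v=v_0$ unless stated otherwise.

*Step 1: convergence at $t_c$.* Differentiating $\gamma=\Phi$ gives $(1-\Phi_\gamma)\,\partial_t\gamma=\Phi_t>0$. So for $t<t_c$,
$$2>1+\Phi_\gamma=\frac{2\gamma+tV'(\gamma)}{2\pi}\int\frac{d\theta}{\theta^2+\gamma^2+tV(\gamma)-tV(i\theta)}\ge\frac{tV'(\gamma)}{2\sqrt{\gamma^2+2tV(\gamma)}} .$$
For $t$ bounded away from $0$ we have $\gamma^2\le V(\gamma)\le CV'(\gamma)$. Hence $tV'(\gamma)$ is bounded. Since $V'\to\infty$ at $\gamma_*$, it follows that $t_c<\infty$ and $\gamma_c<\gamma_*$. By (8) and monotone convergence, $F$ converges at $t_c$ to a function $F_c\in U_\beta$, for any $\beta\in(\gamma_c,\gamma_*)$.

*Step 2: $\|T\|=1$ at $t_c$.* For $t<t_c$ we have $(1-T)\partial_tF=F/t$. Pairing with the Perron eigenfunction gives $\|T\|<1$. Suppose this still held at $t_c$. The implicit function theorem would then continue $F$ past $t_c$ within $U_\beta$. Its coefficients are nonnegative functions, so by Pringsheim's argument the series would converge there. This contradicts the definition of $t_c$.

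*Step 3: the local expansion.* Write $F=F_c+u\phi+f$ with $f\perp\phi$. The component of $F=tN(F)$ orthogonal to $\phi$ determines $f$ analytically in $(u,t,v)$. What remains is a scalar equation
$$\Psi(u,t,v):=\langle\phi,tN(F)-F\rangle=0 .$$
At $(0,t_c,v_0)$ we have
$$\Psi=\Psi_u=0,\qquad \Psi_{uu}=\kappa,\qquad \Psi_t=\langle\phi,F_c\rangle/t_c>0,\qquad \Psi_v=t_c\langle\phi,\partial_vN\rangle>0 .$$
Weierstrass preparation gives an analytic branch curve $t=t_c(v)$, with slope $-\Psi_v/\Psi_t$, and two solutions analytic in $(\pm\delta,v)$. Since $F$ increases to $F_c$, it is the solution with $u=-B\delta+O(\delta^2)$.

First-order perturbation of the simple eigenvalue gives the formula for $\lambda$. On the whole branch curve $1-T$ is noninvertible, so $\lambda=1$ there. This proves part 2.

*Step 4: no other singularities.* On pairs of arcs that are disjoint in $\mathbb T$, the kernel of $T$ has positive coefficients of $t$, $t^2$ and $tv$. All its coefficients are nonnegative.

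Suppose $|t|\le t_c(v_0)$, $|v|\le v_0$ and $(t,v)\ne(t_c(v_0),v_0)$. Then the modulus of the kernel is at most the critical kernel, with strict inequality on a set of positive measure. Perron–Frobenius gives $\|T\|<1$. The implicit function theorem and compactness now prove parts 1 and 3. For real $v\ge0$ the branch curve agrees with the earlier $t_c(v)$, since both give the radius of convergence of $F$.

*Step 5: the constants.* The simple zero $\gamma$ depends analytically on $F$. Hence $\gamma=\gamma_c-b\delta+O(\delta^2)$ with $b=B\hat\phi(\gamma_c)/E'(\gamma_c)>0$. Substitution in $\gamma=\Phi$ gives
$$\Phi_\gamma=1,\qquad b^2\Phi_{\gamma\gamma}=2t_c\Phi_t .$$
By (7), the coefficient of $\delta$ in $P$ is $-2B\langle\phi,F_c\rangle=-\kappa B^3$. On the other hand, the $\gamma$-derivative of the right side of (1) is
$$2\gamma(\gamma-\Phi)+\bigl(2\gamma+tV'(\gamma)\bigr)\,t\Phi_t .$$
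Multiplying this by $b$ gives $\kappa B^3=t_cA$.

For uniqueness, put $z=\gamma+i\theta$ and note that
$$K=\sum_\mu w_\mu\left|\frac{2\sinh(\mu z/2)}{z}\right|^2 .$$
Thus $\log(1+tK)$ is subharmonic in $z$, with positive Laplacian outside a discrete set. Integrating its Laplacian over $\theta$ gives $\Phi_{\gamma\gamma}>0$. So (2) says that $\Phi-\gamma$ attains its unique minimum in $\gamma$ and that this minimum is $0$. Since $\Phi_t>0$, this happens for only one $t$. $\square$

The last argument shows that $t_c$ is the largest $t$ for which $\Phi\le\gamma$ has a solution. At $v=0$, (11) gives $\Phi\le t\sinh\gamma/\gamma$. Taking $\gamma=2$ yields $t_c(0)\ge4/\sinh2>1$.

## 6. Proof of Theorem 2

### The singularity of $\mathcal H_g$

*Genus zero.* By Proposition 6, $2t^2\partial_t\mathcal H_0$ is analytic in $(\delta,v)$, and its coefficient of $\delta$ is $-t_cA$.

*Genus one.* Repeatedly remove disc cells that meet only one chord end. What remains is either one cell of genus one or a cycle of disc cells. Hence
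$$\mathcal H_1=W_{1,0}+\frac12\int_\Omega T(\omega,\omega)\,d\omega+\sum_{k\ge2}\frac{\operatorname{Tr}T^k}{2k}.$$
The last sum is $-\frac12\log\det_2(1-T)$, where $\det_2$ is the regularized Fredholm determinant. This determinant is nonzero when $1-T$ is invertible. Near $\delta=0$ it is $1-\lambda$ times a nonvanishing analytic function. Thus $\mathcal H_1+\frac12\log\delta$ is analytic in $(\delta,v)$.

*Genus $g\ge2$.* Remove trees in the same way, and then suppress disc cells that meet exactly two chord ends. The result is a stable graph $\Theta$ of genus $g$: a vertex of genus $h$ and degree $d$ satisfies $2h-2+d>0$.

There are finitely many such graphs. Each has at most $3g-3$ edges, with equality exactly when it is cubic and all its vertices have genus zero. An edge represents a chain of chords and has weight $R=\sum_{k\ge1}tT^{k-1}=t(1-T)^{-1}$. Therefore
$$\mathcal H_g=\sum_\Theta\frac1{|\mathrm{Aut}\,\Theta|}\int\prod_{\text{vertices}}W_{h,d}\prod_{\text{edges}}R, \tag{13}$$
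with one variable in $\Omega$ for each half-edge.

Write $R=t\,\mathrm{Id}+R_1$. The identity term sets two variables equal, and
$$R_1(\omega,\omega')=tT(\omega,\omega')+t\bigl\langle T(\omega,\cdot),(1-T)^{-1}T(\cdot,\omega')\bigr\rangle .$$
By Proposition 6 and (12), $\delta R_1$ is a uniformly bounded kernel, analytic in $(\delta,v)$. At $\delta=0$ and real $v\ge0$ it equals $t_c\,\phi(\omega)\phi(\omega')/(\kappa B)$.

By (12), all integrals in (13) converge uniformly. A graph with $j$ edges has a pole of order at most $j$ in $\delta$. For a cubic graph with vertices of genus zero, the leading term of the integral is
$$\Bigl(\frac\kappa{t_c}\Bigr)^{2g-2}\Bigl(\frac{t_c}{\kappa B\delta}\Bigr)^{3g-3}=A^{1-g}\delta^{3-3g}.$$
Thus $\delta^{3g-3}\mathcal H_g$ is analytic in $(\delta,v)$, with value $c_gA^{1-g}$ at $\delta=0$.

In every genus, these formulas continue $\mathcal H_g$ to the domains in Proposition 6. The transfer theorem [FS, Ch. VI] now gives, uniformly for complex $x$ near any $v_0\in[0,v_*)$,
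$$[t^m]\mathcal H_g(t,x)=\alpha_gA(x)^{1-g}m^{(3g-5)/2}t_c(x)^{-m}\bigl(1+O(m^{-1/2})\bigr). \tag{14}$$
If $v_0>0$, part 3 of Proposition 6 shows that these coefficients are exponentially smaller on the rest of the circle $|x|=v$, uniformly for $v$ near $v_0$.

### The saddle point

Put $\Lambda(u)=-\log t_c(e^u)$. With $v=e^u$ we have $\Lambda'=\rho(v)$ and $\Lambda''=v\rho'(v)$. Part 3 of Proposition 6 gives
$$\operatorname{Re}\Lambda(u+iy)<\Lambda(u)\qquad\text{for small real }y\ne0,$$
locally uniformly in real $u$. In particular $\Lambda''\ge0$, and $\Lambda$ is not affine.

Suppose $\Lambda''(u)=0$, and let $cz^k$, with $k\ge3$, be the first nonlinear term of $\Lambda(u+z)$. Rescaling the inequality gives $c\operatorname{Re}(z^k)\le c(\operatorname{Re}z)^k$ for all $z\in\mathbb C$. This fails at a nonreal root of $z^k=\operatorname{sgn}c$. Hence $\Lambda''>0$.

Also $\rho(0)=0$ and $\rho'(0)=-t_c'(0)/t_c(0)>0$. As $v\uparrow v_*$ we have $\gamma_c<\gamma_*\to0$. Once $\gamma_c\le1$, the inequality $w_1\ge1$ gives
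$$\gamma_c=\Phi\ge\frac1{2\pi}\int\log\Bigl(1+t_c\frac{2-2\cos\theta}{1+\theta^2}\Bigr)d\theta,$$
so $t_c\to0$. Thus the convex function $\Lambda$ tends to infinity at a finite point, and $\rho\to\infty$. This proves the stated properties of $\rho$.

It remains to extract the coefficient of $x^s$ from (14). By passing to subsequences we may assume that $v\to v_0\in[0,v_*)$, and that $s$ either tends to infinity or is constant.

Suppose $s\to\infty$. Apply Cauchy's formula on $x=ve^{iy}$. We claim that Laplace's method gives
$$\frac{H_g(m,s)}{(2m)!\,s!}\sim\alpha_gA(v)^{1-g}m^{(3g-5)/2}\,\frac{t_c(v)^{-m}v^{-s}}{\sqrt{2\pi m\,v\rho'(v)}} .$$
If $v_0>0$, this follows from (14), the inequality $\Lambda''>0$, and the bound on the rest of the circle.

If $v_0=0$, then (14) holds on the whole circle and $s\sim\rho'(0)mv$. The Taylor series of $-\log t_c$ at $0$ gives, for some $c>0$,
$$m\operatorname{Re}\bigl(\Lambda(u+iy)-\Lambda(u)\bigr)\le-csy^2\quad(|y|\le\pi),\qquad m\Lambda''\sim s,\qquad m\Lambda'''=O(s).$$
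So Laplace's method applies with large parameter $s$. In both cases Stirling's formula gives the theorem.

Finally suppose $s$ is constant. Substitute $x=\xi/m$ in (14), so that $t_c(x)^{-m}\sim t_c(0)^{-m}e^{\rho'(0)\xi}$ uniformly on $|\xi|=1$. Applying $s!\,[x^s]$ produces the factor $t_c(0)^{-m}(\rho'(0)m)^s$. This agrees with the theorem, because $\rho'(0)mv\to s$. $\square$

## 7. Proof of Theorem 3

Orient each disc cell by the direction of $\mathbb T$ on its boundary. A chord identifies two boundary arcs preserving their directions, so it acts as a twisted band. A chain of chords is therefore twisted exactly when it has an odd number of chords. Removing trees of discs does not change the topological type of $C/\iota$.

For $g\ge2$, Section 6 shows that only cubic graphs with disc cells at their vertices contribute to the leading term. Chains with an odd or an even number of chords have weights
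$$\tfrac t2\bigl((1-T)^{-1}\pm(1+T)^{-1}\bigr).$$
Since $1+T$ remains invertible, each parity carries half of the pole of $R$.

At a vertex, the two cyclic orders of the three arcs are exchanged by swapping two labels. Each therefore contributes half of $\int W_{0,3}\,\phi^{\otimes3}$. Hence all choices of cyclic orders and twists in (13) have the same leading term. The coefficient extraction of Section 6 applies to each choice and gives the stated law.

For $g=1$, only cycles of disc cells contribute to the leading term. Even cycles give annuli and odd cycles give Möbius bands. For lengths $k\ge2$, the difference of their generating functions is $-\frac12\log\det_2(1+T)$. This is analytic in $(\delta,v)$, so its coefficients are of lower order. $\square$
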